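\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand\COH{\mathbf{Coh}}
\newcommand\COHT{\mathbf{CohT}}
\newcommand\REL{\mathbf{Rel}}
\newcommand\NUTS{\mathbf{Nuts}}
\newcommand\MULL{\mu\mathsf{LL}}
\newcommand\Cl{\mathsf{Cl}}
\newcommand\Tot{\mathsf{T}}
\newcommand\Id{\mathsf{Id}}
\newcommand\St{\mathsf{st}}
\newcommand\Dig{\mathsf{dig}}
\newcommand\Nat{\mathbb{N}}
\newcommand\With{\mathbin{\&}}
\newcommand\Ex{\mathord{!}}

\begin{document}

\title[Fixed points of arbitrary functors on coherence spaces]{On least and greatest fixed points of arbitrary functors on coherence spaces with totality}
\author{Claude}
\date{Autonomous unpublished manuscript}

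\begin{abstract}
Ehrhard and Jafarrahmani interpreted Linear Logic with fixed points in countable coherence spaces with totality, by constructing initial algebras and final coalgebras for a class of continuous strong functors. We prove that \emph{every} endofunctor of this category has an initial algebra and a final coalgebra. The web of the initial algebra is reached in $\omega$ steps and its totality in fewer than $(2^{\aleph_0})^+$ steps, a bound that we show to be optimal. We also prove that their model contains every strong functor up to isomorphism, and that the category of countable coherence spaces is algebraically compact. The existence theorem extends to countable non-uniform totality spaces.
\end{abstract}

\maketitle

\section{Introduction}

The system $\MULL$ is Linear Logic~\cite{Girard87} extended with inductive and coinductive types in the style of Baelde~\cite{Baelde12}. In a denotational model, its open formulas become functors, and its two binders call for initial algebras and final coalgebras of these functors. Ehrhard and Jafarrahmani~\cite{EJ19} built such a model in the category $\COHT$ of countable coherence spaces with totality, where the two kinds of fixed points are distinct.

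Their main theorem provides these fixed points for the functors that they call \emph{variable coherence spaces with totality} (VCSTs). Such a functor must lie over a functor on the category $\COH$ of plain coherence spaces. That underlying functor must be Scott continuous on morphisms, must preserve inclusions and directed unions of spaces, and must carry a strength which respects totality. The fixed point is computed first in $\COH$, by continuity, and is then given a totality by the Knaster--Tarski Theorem.

We show that the conclusion holds without any of these hypotheses: \emph{every functor $\COHT\to\COHT$ has an initial algebra and a final coalgebra} (Theorem~\ref{th:main}). In Freyd's terminology~\cite{Freyd91}, both $\COHT$ and its opposite are algebraically complete. The theorem covers functors which lie over no functor on $\COH$, and whose two fixed points can have webs of different cardinalities. It comes with the bound $(2^{\aleph_0})^+$ on the length of the construction, and this bound cannot be lowered, even for strong functors (Theorem~\ref{th:sharp}).

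The proof rests on two counting arguments, both of which play the countability of webs against the continuum of cliques. The first shows that any functor is continuous as far as total morphisms can tell. The second shows that the tokens which a functor produces from the initial object behave as constants. Together they force the iteration of the functor to stop changing the web after $\omega$ steps.

The first argument also settles the status of the model of~\cite{EJ19}. Any functor on $\COH$ is continuous and strong, and any strong functor on $\COHT$ is isomorphic to a VCST (Theorems~\ref{th:coh} and~\ref{th:strong}). So that model is, up to isomorphism, the largest model of $\MULL$ by strong functors on $\COHT$.

\subsubsection*{Contents}
Section~\ref{sec:prelim} fixes the setting. Section~\ref{sec:functors} contains the two counting arguments, and Section~\ref{sec:fix} derives the main theorem from them. Strong functors are characterized in Section~\ref{sec:strong}. Section~\ref{sec:examples} gives a functor which has no strength, and proves the optimality of the ordinal bound. Section~\ref{sec:other} treats non-uniform totality spaces and discusses the size of webs.

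\subsubsection*{Related work}
The construction of~\cite{EJ19} was carried over to the category $\NUTS$ of non-uniform totality spaces in~\cite{EJ21}. It was then generalized to focused orthogonality categories by Fiore, Galal and Jafarrahmani~\cite{FGJ23}, and to total categories of poset-valued functors by de~Lacroix, Chichery and Santocanale~\cite{LCS23}. These works allow more general categories than we do, but they concern a functor which lifts a functor on a base category, and they start from a fixed point of the latter. We assume neither.

That a size restriction can give fixed points to all functors is an old phenomenon. Trnkov\'a proved that countable sets form an algebraically complete category, and Ad\'amek and Koubek extended this to other cardinals and to vector spaces. See~\cite{Adamek21}, where it is also shown that some endofunctor of countable sets has no final coalgebra. Barr~\cite{Barr92} proved that Hilbert spaces of bounded dimension, with contractions, form an algebraically compact category. We borrow from this tradition the idea of applying the pigeonhole principle to an uncountable almost disjoint family. The factorization in Lemma~\ref{lem:cont} is an infinite version of a fooling set from communication complexity~\cite{KN97}, and the count in Lemma~\ref{lem:const} is that of Freyd's proof that small complete categories are preorders. We know of no earlier result of this kind for $\COH$, $\COHT$ or $\NUTS$.

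\begin{rem}
Composition is written by juxtaposition. For a relation $t$ and a set $x$, we write $t\cdot x$ for the image of $x$ under $t$. We write $\Id_M$ for the partial identity on a subset $M$ of a web. ``Countable'' includes finite.
\end{rem}

\section{Coherence spaces with totality}\label{sec:prelim}

\subsection{The categories $\COH$ and $\COHT$}
We follow~\cite{EJ19}. A \emph{coherence space} $E$ is a countable set $|E|$ of \emph{tokens}, its \emph{web}, with a reflexive and symmetric relation of coherence. Its cliques form the set $\Cl(E)$, and its anticliques are the cliques of the dual space $E^\perp$. A morphism of $\COH$ is a \emph{linear} relation $t$: whenever $(a,b),(a',b')\in t$ and $a,a'$ are coherent, the tokens $b,b'$ are coherent, and $b=b'$ implies $a=a'$. The isomorphisms are the graphs of the bijections which preserve and reflect coherence.

We regard any subset of $|E|$ as a subspace, with the induced coherence. An \emph{embedding} is an isomorphism onto a subspace. The union of an increasing sequence of spaces is its colimit in $\COH$~\cite[\S3.2]{EJ19}.

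For $\mathcal A\subseteq\Cl(E)$, let $\mathcal A^\perp$ be the set of anticliques which meet every element of $\mathcal A$. We call $\mathcal A^{\perp\perp}$ the totality \emph{generated} by $\mathcal A$. An object $X$ of $\COHT$ consists of a coherence space $UX$, its \emph{carrier}, and a set $\Tot X=(\Tot X)^{\perp\perp}$ of \emph{total} cliques. We write $|X|$ for the web of $UX$. The morphisms of $\COHT$ are the linear relations which are \emph{total}, that is, which send total cliques to total cliques. Linear negation is a self-duality of $\COHT$.

The initial object $0$ has an empty web and no total clique, and $o_X:0\to X$ is the unique morphism. The functor $Z:\COH\to\COHT$ equips a space with the empty totality. A morphism $f$ is \emph{carrier-invertible} if $Uf$ is an isomorphism.

\begin{lem}[{\cite[\S4.1]{EJ19}}]\label{lem:gen}
If $\Tot X$ is generated by $\mathcal A$, and $t\in\COH(UX,UY)$ satisfies $t\cdot x\in\Tot Y$ for all $x\in\mathcal A$, then $t$ is total.
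\end{lem}

Hence, if the carriers of a diagram in $\COHT$ have a colimit in $\COH$, then the diagram has a colimit in $\COHT$. Its totality is generated by the images of the total cliques of the diagram.

\begin{lem}\label{lem:three}
The objects of $\COHT$ fall into three classes, in such a way that there is a morphism $X\to Y$ whenever $X$ and $Y$ are in the same class.
\end{lem}
\begin{proof}
Distinguish the cases where $\Tot X$ is empty, where $(\Tot X)^\perp$ is empty (so that all cliques are total), and where neither is. Within the first two classes the empty relation is total. Within the third, $x'\times y$ is a morphism for any $x'\in(\Tot X)^\perp$ and $y\in\Tot Y$.
\end{proof}

\subsection{The initial chain of a functor}\label{sec:chain}
The \emph{initial chain} of an endofunctor $F$ consists of objects $A_\alpha$ and morphisms $w_{\alpha,\beta}:A_\alpha\to A_\beta$, for ordinals $\alpha\le\beta$. It is determined by
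\[
A_0=0,\qquad A_{\alpha+1}=FA_\alpha,\qquad w_{\alpha+1,\beta+1}=F(w_{\alpha,\beta}),
\]
and by taking colimits at limit ordinals, provided that these exist. It \emph{converges at $\alpha$} if $w_{\alpha,\alpha+1}$ is invertible. We use two standard facts~\cite{Adamek74}.
\begin{itemize}
\item Any algebra $g:FY\to Y$ induces a cocone $h_\alpha:A_\alpha\to Y$ such that $h_{\alpha+1}=g\,F(h_\alpha)$.
\item If the chain converges at $\alpha$, then $(A_\alpha,w_{\alpha,\alpha+1}^{-1})$ is an initial algebra.
\end{itemize}

\section{Arbitrary functors}\label{sec:functors}

Throughout this section, $\Phi:\COHT\to\COH$ is any functor.

\subsection{Continuity}
A total morphism is usually not a union of finite total morphisms. We therefore state continuity in terms of total extensions of partial approximants.

\begin{lem}\label{lem:cont}
Let $f\in\COHT(X,Y)$ be the union of an increasing sequence of subsets $f_n$, not assumed total. Let $g_n\in\COHT(X,Y)$ satisfy $f_n\subseteq g_n$ for all $n\in\Nat$. Then $\Phi(f)\subseteq\bigcup_n\Phi(g_n)$.
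\end{lem}
\begin{proof}
Let $\Lambda=\{0,1\}$ and $f_{-1}=\emptyset$. We build an object $G$ whose tokens of level $n\in\Nat$ are of two kinds:
\begin{itemize}
\item the pairs $(s,p)$ with $s\in\Lambda^n$ and $p\in f_n\setminus f_{n-1}$;
\item the tuples $(s,i,j,p)$ with $s\in\Lambda^n$, $i\ne j$ in $\Lambda$, and $p\in g_n\setminus f_n$.
\end{itemize}
The last component of a token $z$ is its \emph{label} $(\ell_1z,\ell_2z)\in|X|\times|Y|$. For $\sigma\in\Lambda^\omega$, let $L_\sigma$ be the set of tokens, of any level $n$, such that $s$ is a prefix of $\sigma$ and, for the second kind, $i=\sigma(n)$. Define $R_\sigma$ in the same way, with the condition $j=\sigma(n)$ instead.

The set $L_\sigma\cap R_\sigma$ contains only tokens of the first kind, and labelling maps it bijectively onto $f$. Suppose now that $\sigma\ne\tau$ have a longest common prefix of length $n$. Then $L_\sigma\cap R_\tau$ consists of tokens of the first kind of levels at most $n$, and of tokens of the second kind of level $n$. Labelling maps it bijectively onto $f_n\cup(g_n\setminus f_n)=g_n$.

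Declare distinct tokens $z,z'$ coherent when they lie in a common $L_\sigma$ and $\ell_1z,\ell_1z'$ are coherent in $X$. Put
\[
u_\sigma=\{(\ell_1z,z)\mid z\in L_\sigma\},\qquad
v_\tau=\{(z,\ell_2z)\mid z\in R_\tau\}.
\]
The relation $u_\sigma$ is linear by construction. For $v_\tau$, let $z,z'\in R_\tau$ be distinct and coherent. They lie in some $L_\sigma\cap R_\tau$, so their labels are distinct elements of one linear relation, and the first components of these labels are coherent. Hence $\ell_2z$ and $\ell_2z'$ are coherent and distinct, and $v_\tau$ is linear. We have
\[
v_\sigma u_\sigma=f,\qquad v_\tau u_\sigma=g_n\quad\text{for $\sigma\ne\tau$, with $n$ as above.}
\]
Give $G$ the totality generated by all the $u_\sigma\cdot x$ with $x\in\Tot X$. Then each $u_\sigma$ is total, and so is each $v_\tau$ by Lemma~\ref{lem:gen}.

Let $(c,d)\in\Phi(f)$. For each $\sigma$ there is a token $m_\sigma$ of $\Phi G$ with $(c,m_\sigma)\in\Phi(u_\sigma)$ and $(m_\sigma,d)\in\Phi(v_\sigma)$. The web of $\Phi G$ is countable, so $m_\sigma=m_\tau$ for some $\sigma\ne\tau$. Then $(c,d)\in\Phi(v_\tau u_\sigma)=\Phi(g_n)$ for some $n$.
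\end{proof}

\begin{cor}\label{cor:cont}
Let $f\in\COHT(X,Y)$.
\begin{enumerate}
\item If $f\subseteq g\in\COHT(X,Y)$, then $\Phi(f)\subseteq\Phi(g)$.
\item If $f$ is the union of an increasing sequence $(f_n)$ and $(c,d)\in\Phi(f)$, then there is $N$ such that $(c,d)\in\Phi(g)$ for all total $g\supseteq f_N$.
\end{enumerate}
\end{cor}
\begin{proof}
For (1), take $f_n=f$ and $g_n=g$. If (2) failed, choosing a counterexample $g_n\supseteq f_n$ for each $n$ would contradict Lemma~\ref{lem:cont}.
\end{proof}

\subsection{Constant tokens}
Let $C_\Phi(Y)$ be the subspace of $\Phi Y$ given by the range of the relation $\Phi(o_Y)$. For any morphism $t:Y\to Y'$ we have $t\,o_Y=o_{Y'}$, and hence $\Phi(t)\cdot C_\Phi(Y)=C_\Phi(Y')$.

\begin{lem}\label{lem:const}
If $f,g\in\COHT(Y,Y')$ and $b\in C_\Phi(Y)$, then $\Phi(f)\cdot\{b\}=\Phi(g)\cdot\{b\}$.
\end{lem}
\begin{proof}
Choose $a$ with $(a,b)\in\Phi(o_Y)$. For each object $X$, consider the clique $x_X=\Phi(o_X)\cdot\{a\}$. Any morphism $t:X\to X'$ satisfies $\Phi(t)\cdot x_X=x_{X'}$. By linearity, each token of $x_{X'}$ has exactly one $\Phi(t)$-antecedent in $x_X$. This defines a function $t^*:x_{X'}\to x_X$, and $(t't)^*=t^*t'^*$.

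Let $(b,d)\in\Phi(f)$, so that $d\in x_{Y'}$ and $f^*d=b$. Suppose that $g^*d\ne b$. Let $M$ be the coproduct of $\Nat$ copies of $Y$, with injections $\iota_n$. Its carrier is the disjoint union, in which tokens of different copies are incoherent. For $I\subseteq\Nat$, define $v_I:M\to Y'$ by $v_I\iota_n=f$ for $n\in I$ and $v_I\iota_n=g$ for $n\notin I$. Then $\iota_n^*v_I^*d=b$ if and only if $n\in I$. So $I\mapsto v_I^*d$ injects the powerset of $\Nat$ into the countable set $x_M$, which is absurd.

Hence $g^*d=b$, and $(b,d)\in\Phi(g)$. We conclude by symmetry.
\end{proof}

\begin{cor}\label{cor:const}
If there are morphisms $t:Y\to Y'$ and $t':Y'\to Y$, then $\Phi(t)$ restricts to an isomorphism $C_\Phi(Y)\to C_\Phi(Y')$.
\end{cor}
\begin{proof}
By Lemma~\ref{lem:const}, $\Phi(t't)$ and $\Phi(tt')$ agree with the identity on $C_\Phi(Y)$ and $C_\Phi(Y')$ respectively. So the restrictions of $\Phi(t)$ and $\Phi(t')$ are mutually inverse.
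\end{proof}

\section{Fixed points of arbitrary functors}\label{sec:fix}

We fix a functor $F:\COHT\to\COHT$ and use the notation of Section~\ref{sec:chain}. Equations which involve subspaces are meant in $\COH$.

\begin{lem}\label{lem:back}
There is a morphism $A_3\to A_2$. Consequently there is a morphism $A_\alpha\to A_2$ for each $\alpha$ such that $A_\alpha$ is defined.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:three} there is a morphism $A_j\to A_i$ for some $i<j\le3$, and hence a morphism $A_{i+1}\to A_i$. Apply $F^{2-i}$ to it. This makes $A_2$ an algebra, which induces a cocone on the chain.
\end{proof}

\subsection{The first $\omega$ stages}
The morphisms $w_{n,n+1}$ are not known to be embeddings, so even the existence of $A_\omega$ needs an argument. We interleave the chain with a chain of embeddings.

Let $E_n$ be the subspace of $UA_{n+2}$ given by the range of $w_{n,n+2}=F^n(o_{A_2})$. Thus $E_n=C_{UF^n}(A_2)$. Let $i_n:E_n\to UA_{n+2}$ be the inclusion, and let $q_n:UA_n\to E_n$ be the corestriction of $w_{n,n+2}$.

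Apply Corollary~\ref{cor:const} to the functor $UF^n$, using Lemma~\ref{lem:back}. It shows that $w_{n+2,n+3}=F^n(w_{2,3})$ maps $E_n$ isomorphically onto the range of $w_{n,n+3}$. That range is contained in $E_{n+1}$, so we obtain an embedding $e_n:E_n\to E_{n+1}$. We have
\[
i_nq_n=w_{n,n+2},\qquad i_{n+1}e_n=w_{n+2,n+3}\,i_n .
\]
Since the inclusions are monomorphisms, it follows that
\[
q_{n+1}w_{n,n+1}=e_nq_n,\qquad q_{n+2}\,i_n=e_{n+1}e_n .
\]
Let $E$ be the colimit of the chain of embeddings $(e_n)$, with embeddings $\eta_n:E_n\to E$. We identify $E_n$ with its image, so that $E$ is the increasing union of the $E_n$. The morphisms $w_n=\eta_nq_n:UA_n\to E$ form a cocone, and
\begin{equation}\label{eq:eta}
w_{n+2}\,i_n=\eta_n .
\end{equation}

\begin{prop}\label{prop:omega}
The colimit $A_\omega$ exists. Its carrier is $E$, and $w_{n,\omega}=w_n$.
\end{prop}
\begin{proof}
It suffices to show that $(w_n)$ is a colimit in $\COH$. Given a cocone $(h_n)$ on the $UA_n$, the morphisms $h_{n+2}i_n$ form a cocone on the $E_n$. So there is a unique $h$ such that $h\eta_n=h_{n+2}i_n$ for all $n$. It satisfies $hw_n=h_{n+2}i_nq_n=h_n$. Conversely, by~\eqref{eq:eta}, the equations $hw_n=h_n$ imply $h\eta_n=h_{n+2}i_n$.
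\end{proof}

\subsection{The transfinite stages}

\begin{prop}\label{prop:step}
Let $\alpha\ge\omega$. If the chain is defined up to $A_\alpha$ and $w_{\omega,\alpha}$ is carrier-invertible, then $w_{\alpha,\alpha+1}$ is carrier-invertible.
\end{prop}
\begin{proof}
Put $X=A_\alpha$ and $k=w_{\alpha,\alpha+1}:X\to FX$. Identify $UX$ with $E$, so that $w_{n,\alpha}=w_n$. Then $k\,w_{n+1}=F(w_n)$ for all $n$.

\emph{Approximate inverses.}
Choose a morphism $s_0:X\to A_2$ by Lemma~\ref{lem:back}, and define $s_n:X\to A_{n+2}$ by $s_{n+1}=F(s_n)\,k$. We have $s_{n+1}w_{n+3}=F(s_nw_{n+2})$, so by induction $s_nw_{n+2}=F^n(s_0w_2)$. Lemma~\ref{lem:const}, applied to $UF^n$ and to the parallel morphisms $s_0w_2$ and $\Id_{A_2}$, gives $s_nw_{n+2}\,i_n=i_n$. Consider the total morphisms
\[
t_n=w_{n+2}\,s_n:X\to X,\qquad r_n=w_{n+3}\,F(s_n):FX\to X .
\]
By~\eqref{eq:eta} we get $t_n\eta_n=\eta_n$, that is, $t_n\cdot\{b\}=\{b\}$ for $b\in E_n$. Moreover $r_nk=t_{n+1}$ and $k\,r_n=F(t_n)$.

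Now $\Id_X$ is the increasing union of the $\Id_{E_n}$, and $\Id_{E_n}\subseteq t_n$. So Corollary~\ref{cor:cont}(2) applies to the functor $UF$, and we obtain the following two facts.
\begin{enumerate}
\item[(a)] For each $b\in|E|$, we have $r_nk\cdot\{b\}=\{b\}$ for all large $n$.
\item[(b)] For each $d\in|FX|$, we have $(d,d)\in k\,r_n$ for all large $n$.
\end{enumerate}

\emph{The inverse.}
By (b), each $d\in|FX|$ has a $k$-antecedent. Let $b$ be one. For all large $n$, the set $r_n\cdot\{d\}$ is nonempty by (b) and contained in $\{b\}$ by (a), so it equals $\{b\}$. Hence $b$ is unique, and we call it $\psi(d)$. The relation $k$ is thus the converse of a function $\psi:|FX|\to|E|$, which is surjective by (a).

Suppose that $\psi(d)=\psi(d')=b$. Then $d$ and $d'$ lie in the clique $k\cdot\{b\}$, and $(d,b),(d',b)\in r_n$ for large $n$. Since $r_n$ is linear, $d=d'$. So $\psi$ is a bijection. It preserves coherence because the $r_n$ are linear, and $\psi^{-1}$ does so because $k$ is linear.
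\end{proof}

\begin{thm}\label{th:main}
Every functor $F:\COHT\to\COHT$ has an initial algebra and a final coalgebra. More precisely, the initial chain of $F$ is defined at all ordinals, the morphism $w_{\omega,\alpha}$ is carrier-invertible for all $\alpha\ge\omega$, and the chain converges at some $\alpha<(2^{\aleph_0})^+$.
\end{thm}
\begin{proof}
We prove by induction on $\alpha\ge\omega$ that $A_\alpha$ exists and that $w_{\omega,\alpha}$ is carrier-invertible. Propositions~\ref{prop:omega} and~\ref{prop:step} deal with $\omega$ and with successors. Below a limit $\lambda>\omega$, the chain is isomorphic, from stage $\omega$ on, to a chain of objects $(E,T_\alpha)$ whose connecting morphisms are identity relations. Its colimit is $E$ with the totality generated by $\bigcup_{\omega\le\alpha<\lambda}T_\alpha$.

The $T_\alpha$ form an increasing family of subsets of $\Cl(E)$, a set of cardinality at most $2^{\aleph_0}$. So $T_\alpha=T_{\alpha+1}$ for some $\alpha<(2^{\aleph_0})^+$, and the chain converges there.

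Finally, the dual of an initial algebra of $X\mapsto F(X^\perp)^\perp$ is a final coalgebra of $F$.
\end{proof}

Initial algebras and final coalgebras are functorial in parameters as soon as they exist~\cite[\S2.3]{EJ19}. Every functor $F:\COHT^{n+1}\to\COHT$ therefore yields functors $\mu F,\nu F:\COHT^n\to\COHT$, and these operations can be nested without any side condition.

\section{Strong functors and the model of $\MULL$}\label{sec:strong}

The exponential $\Ex Y$ has the finite cliques of $Y$ as tokens. For a clique $y$, let $y^!$ be the set of its finite subsets, seen also as a linear relation $1\to\Ex Y$. The totality of $\Ex Y$ is generated by the $y^!$ with $y$ total. The linear relations $t:\Ex E\to E'$ correspond bijectively to the stable functions $\Cl(E)\to\Cl(E')$, by $y\mapsto t\cdot y^!$~\cite{Girard87}.

A \emph{strength} for an $n$-ary functor $F$, on $\COH$ or on $\COHT$, is a natural transformation
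\[
\St_{Y,\vec X}:\Ex Y\otimes F(\vec X)\to F(\Ex Y\otimes\vec X)
\]
which commutes with the Seely isomorphisms $\mathsf m^0$, $\mathsf m^2$ and with digging~\cite{EJ21}. The digging diagram is not required in~\cite{EJ19}. We establish it for the strengths that we construct, and we assume it only to prove uniqueness.

A functor is \emph{locally continuous} if it preserves inclusions and directed unions of morphisms. A \emph{variable coherence space} (VCS) is a locally continuous strong functor $H:\COH^n\to\COH$ which preserves subspaces, their inclusion and projection morphisms, and countable directed unions of spaces. A VCST amounts to a functor $F:\COHT^n\to\COHT$ such that $UF=HU^n$ for a VCS $H$ whose strength is total.

\subsection{Functors on coherence spaces}

\begin{thm}\label{th:coh}
Every functor $H:\COH^n\to\COH$ is locally continuous and is naturally isomorphic to a VCS, whose strength satisfies
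\begin{equation}\label{eq:st}
\St_{Y,\vec E}\,(y^!\otimes H\vec E)=H(y^!\otimes\vec E)\qquad\text{for all }y\in\Cl(Y).
\end{equation}
In particular $\COH$ is algebraically compact: every endofunctor has an initial algebra whose inverse is a final coalgebra.
\end{thm}
\begin{proof}
\emph{Continuity.}
It suffices to treat each variable separately, so let $n=1$. We use Section~\ref{sec:functors} with $\Phi=HU$, between objects with empty totality, where all linear relations are total. Monotonicity is Corollary~\ref{cor:cont}(1). A directed union $f$ of morphisms is countable, so it is an increasing union of finite sets $f_m$. Each $f_m$ is contained in a member $g_m$ of the family, and Lemma~\ref{lem:cont} gives $H(f)\subseteq\bigcup_m H(g_m)$.

From now on, spaces and subspaces may be $n$-tuples, treated componentwise.

\emph{Subspaces.}
We rename tokens by their normal forms, as Girard does in~\cite{Girard86}. For $S\subseteq E$, the relation $H(\Id_S)$ is a partial identity of $HE$, and $H(\Id_S)H(\Id_{S'})=H(\Id_{S\cap S'})$. By continuity, each token $c$ of $HE$ satisfies $(c,c)\in H(\Id_S)$ for some finite $S$. So there is a least subspace $S_c$ with this property, and it is finite.

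Let $\eta^+$ and $\eta^-$ be the inclusion and the projection of $E\subseteq E'$. Then $H(\eta^-)H(\eta^+)=\Id$ and $H(\eta^+)H(\eta^-)=H(\Id_E)\subseteq\Id$. So $H(\eta^+)$ is an embedding with converse $H(\eta^-)$. Its image consists of the tokens $c$ with $S_c\subseteq E$, and it preserves $S_c$.

Rename each token $c$ of $HE$ as $(S_c,c_0)$, where $c_0$ is the token of $HS_c$ which is sent to $c$. In the resulting isomorphic functor, $H(\eta^+)$ and $H(\eta^-)$ are an inclusion and a projection. Directed unions of spaces are preserved because each $S_c$ is finite.

\emph{Strength.}
The map $y\mapsto H(y^!\otimes E)$ is continuous. For $y\subseteq z$ in $\Cl(Y)$ we have
\[
H(y^!\otimes E)=H(\Id_{y^!}\otimes E)\,H(z^!\otimes E).
\]
The relations $H(\Id_{y^!}\otimes E)$ are partial identities, and they compose by intersecting the cliques $y$. So the map preserves bounded binary intersections, and it is stable. It thus determines a unique linear relation $\St_{Y,E}$ satisfying~\eqref{eq:st}.

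A morphism out of $\Ex Y\otimes D$ is determined by its composites with the $y^!\otimes D$. Naturality and the three diagrams therefore follow from~\eqref{eq:st} and from the identities
\[
\Ex g\cdot y^!=(g\cdot y)^!,\qquad \mathsf m^0=\emptyset^!,\qquad
\mathsf m^2\cdot(y_1^!\otimes y_2^!)=\langle y_1,y_2\rangle^!,\qquad \Dig\cdot y^!=(y^!)^!.
\]

Algebraic compactness follows, because a unary VCS has a fixed point which is both an initial algebra and a final coalgebra~\cite[\S3.3]{EJ19}.
\end{proof}

\subsection{Functors on coherence spaces with totality}

\begin{thm}\label{th:strong}
For a functor $F:\COHT^n\to\COHT$, the following are equivalent.
\begin{enumerate}
\item $F$ has a strength.
\item $F$ sends tuples of carrier-invertible morphisms to carrier-invertible morphisms.
\item $F$ is naturally isomorphic to a VCST.
\end{enumerate}
The strength is then unique.
\end{thm}
\begin{proof}
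We write $X$ for an $n$-tuple of objects. Clearly (3) implies (1).

Assume (1). The object $\Ex0$ has one token and no total clique. Let $\epsilon_X:\Ex0\otimes X\to X$ be $\Ex o_\top\otimes X$ followed by $\Ex\top\otimes X\simeq X$. It is natural and carrier-invertible, and $\epsilon_{\Ex0\otimes X}=\Ex0\otimes\epsilon_X$. Naturality of the strength along $o_\top$ and the diagram for $\mathsf m^0$ give $F(\epsilon_X)\,\St_{0,X}=\epsilon_{FX}$. Hence
\[
\sigma_X=U(\St_{0,X})\,U(\epsilon_{FX})^{-1}
\]
is a right inverse of $UF(\epsilon_X)$, natural in $X$. Its naturality along $\epsilon_X$ gives
\[
\sigma_X\,UF(\epsilon_X)=UF(\Ex0\otimes\epsilon_X)\,\sigma_{\Ex0\otimes X}=\Id .
\]
So $F(\epsilon_X)$ is carrier-invertible. If $f:X\to X'$ is carrier-invertible, then $\Ex0\otimes f$ is an isomorphism, because its source and target have no total clique. Now (2) follows from $f\,\epsilon_X=\epsilon_{X'}\,(\Ex0\otimes f)$.

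Assume (2), and put $H=UFZ^n$. The identity relations $ZUX\to X$ induce a natural isomorphism $HU^n\simeq UF$. By Theorem~\ref{th:coh} and transport of totalities, we may assume that $H$ is a VCS and that $UF=HU^n$. For $y\in\Tot Y$, the morphism $y^!\otimes X$ is total, and hence so is $F(y^!\otimes X)$. By~\eqref{eq:st} and Lemma~\ref{lem:gen}, the Curry transpose $\Ex Y\to(FX\multimap F(\Ex Y\otimes X))$ of the strength of $H$ is total. This proves (3).

For uniqueness, keep $UF=HU^n$ and let $\St$ be any strength of $F$. Any clique $y$ of $Y$ is a total morphism $\Ex0\to Y$, and $y^!=\Ex y\,\Dig_0$ as relations. Naturality and the digging diagram give $\St_{Y,X}\,(y^!\otimes FX)=F(y^!\otimes X)\,\St_{0,X}$. The relation $\St_{0,X}$ is determined by $F(\epsilon_X)\,\St_{0,X}=\epsilon_{FX}$, so $\St_{Y,X}$ is determined too.
\end{proof}

Thus the class of \emph{all} strong functors on $\COHT$ is a categorical model of $\MULL$ in the sense of~\cite[\S7.1]{EJ19}. Up to isomorphism it coincides with the model of VCSTs.

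\section{Examples}\label{sec:examples}

\subsection{A functor without strength}
Let $SX$ be the subspace of $X$ formed by the tokens which belong to some total clique, with the same total cliques as $X$. This set of cliques is still equal to its biorthogonal, because each element of $(\Tot X)^\perp$ restricts to an anticlique of $SX$ which meets all total cliques. A total morphism $X\to Y$ relates tokens of $SX$ only to tokens of $SY$, so restriction makes $S$ a functor.

Consider $FX=1\With SX$. The object $F0=1\With0$ has no total clique, so $SF0=0$ and the initial chain converges at stage $1$. Hence $\mu F$ has one token. The final chain consists of the finite powers of $1$, on which $S$ is the identity, and $F$ preserves its limit. Hence $\nu F$ is the product of $\Nat$ copies of $1$, and has an infinite web.

The two fixed points of a VCST have the same carrier~\cite[\S4.2]{EJ19}. So $F$ is not isomorphic to a VCST, and by Theorem~\ref{th:strong} it has no strength.

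\subsection{Long iterations}

\begin{thm}\label{th:sharp}
For each ordinal $\theta<(2^{\aleph_0})^+$ there is a strong functor $\COHT\to\COHT$ whose initial chain does not converge before $\theta$.
\end{thm}
\begin{proof}
\emph{A space of words.}
Let $D$ be the set of the words $s\#$ with $s\in\{0,1\}^*$. Let $K$ have web $\{0,1\}^*\cup D$, two words being coherent when one is a prefix of the other. The maximal cliques of $K$ are the sets $[z]$ of finite prefixes of $z$, for $z\in D\cup\{0,1\}^\omega$.

For any set $P$ of such $z$, the set $\{[z]\mid z\in P\}$ equals its biorthogonal. Indeed, let $x\subseteq[z_0]$ be a clique outside this set. If some $t\in[z_0]$ is not in $x$, consider $t$ together with the minimal words incomparable with $t$. If $x=[z_0]$, consider the minimal words outside $[z_0]$. In both cases we get an anticlique which misses $x$ and meets $[z]$ for every $z\in P$. We write $K_P$ for the resulting object of $\COHT$.

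Choose distinct $z_\alpha\in\{0,1\}^\omega$ for $\alpha<\theta$. Put $P_\beta=D\cup\{z_\alpha\mid\alpha<\min(\beta,\theta)\}$ and $P=P_\theta$. Define a well-founded order $\prec$ on $P$: the elements of $D$ come first, shorter words preceding longer ones, and the $z_\alpha$ follow in the order of their indices.

\emph{The functor.}
Let $FX$ have carrier $\Ex(K\With(\Ex K\multimap UX))$, and identify the cliques of $\Ex K\multimap UX$ with stable functions. Its totality is generated by the cliques $\langle[z],f\rangle^!$ such that $z\in P$ and $f([z'])\in\Tot X$ for all $z'\prec z$. With the usual action on morphisms we have
\[
F(h)\cdot\langle[z],f\rangle^!=\langle[z],h\circ f\rangle^!.
\]
So $F$ is a functor on $\COHT$ by Lemma~\ref{lem:gen}, and it is strong by Theorem~\ref{th:strong}.

\emph{An algebra.}
For $x\in\Cl(K)$ and a stable function $f:\Cl(K)\to\Cl(K)$, let $\gamma(x,f)$ be the set of prefixes of the word output by the following procedure. Having output $n$ letters, it reads the $(n+1)$-th letter of $x$, that is, it asks for the token of $x$ of length $n+1$.
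\begin{itemize}
\item If this letter is $\#$, it outputs $\#$ and stops.
\item Otherwise, for each $d\in D$ of length $n+1$ in a fixed order, it reads $f([d])$ letter by letter until it finds $d$ or a letter which differs from that of $d$. If it finds $d$ each time, it outputs the letter read in $x$ and continues. If not, it outputs $\#$ and stops.
\end{itemize}
A question without an answer blocks the procedure. Each question is a stable function from $(x,f)$ to a flat space, and the procedure is sequential, so $\gamma$ is stable. Let $g$ be the linear relation such that $g\cdot\langle x,f\rangle^!=\gamma(x,f)$.

On input $([z],f)$ with $z\in P$, the procedure evaluates $f$ only at cliques $[d]$ with $d\prec z$. In particular
\begin{equation}\label{eq:gamma}
\gamma([z],f)=[z]\quad\text{if $f([z'])=[z']$ for all $z'\prec z$.}
\end{equation}

We claim that $g$ is a total morphism $F(K_{P_\beta})\to K_{P_{\beta+1}}$ for every $\beta$. On a generator $\langle[z],f\rangle^!$, all the cliques $f([d])$ consulted are maximal, so the procedure is never blocked. Either its output is in $D$, or $z=z_\alpha$, the output is $z_\alpha$, and $f([d])=[d]$ for all $d\in D$.

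In the second case, let $\alpha'<\alpha$. By continuity, any token $t$ of $f([z_{\alpha'}])$ belongs to $f([s\#])=[s\#]$ for all long enough prefixes $s$ of $z_{\alpha'}$. So $t$ is a prefix of $z_{\alpha'}$. Since $f([z_{\alpha'}])$ is total in $K_{P_\beta}$, it is maximal and equals $[z_{\alpha'}]$, and therefore $\alpha'<\beta$. Thus $\alpha\le\beta$ and $z_\alpha\in P_{\beta+1}$. The claim follows by Lemma~\ref{lem:gen}.

In particular $(K_P,g)$ is an algebra. By induction on $\beta$, the induced cocone $h_\beta:A_\beta\to K_P$ is total as a morphism $A_\beta\to K_{P_\beta}$.

\emph{The lower bound.}
Suppose that the chain converges at $\beta$. Put $a=w_{\beta,\beta+1}^{-1}$ and $h=h_\beta$, so that $h\,a=g\,F(h)$. The stable functions $\Cl(K)\to\Cl(UA_\beta)$ form a pointed cpo, in which the continuous equation
\[
e(x)=a\cdot\langle x,e\rangle^!
\]
has a solution $e$. By induction along $\prec$, for each $z\in P$ the clique $e([z])$ is total, and
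\[
h\cdot e([z])=\gamma([z],h\circ e)=[z]
\]
by~\eqref{eq:gamma}. So $[z]$ is total in $K_{P_\beta}$ for all $z\in P$, which means that $\beta\ge\theta$.
\end{proof}

\section{Other models and generalizations}\label{sec:other}

\subsection{Non-uniform totality spaces}
Let $\REL$ be the category of countable sets and relations. An object $X$ of $\NUTS$~\cite{EJ21} is a set $|X|$, which we take to be countable, with an upward closed family $\Tot X$ of subsets. The morphisms are the relations which send total sets to total sets. This category is also self-dual.

Lemmas~\ref{lem:gen}, \ref{lem:three} and~\ref{lem:cont} and Corollary~\ref{cor:cont} hold for $\NUTS$ over $\REL$. For the last three, one simply ignores coherence in the proofs, and the first is immediate. Coherence played a real part at only two points: in Lemma~\ref{lem:const}, and in the injectivity of $\psi$ in Proposition~\ref{prop:step}. The next lemma replaces it at both. We say that $f$ and $g$ \emph{agree on} $M$ if $f\,\Id_M=g\,\Id_M$.

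\begin{lem}\label{lem:nuts}
Let $\Phi:\NUTS\to\REL$ be a functor, let $|X|$ be the increasing union of subsets $E_n$, and let $c\in\Phi X$.
\begin{enumerate}
\item There is $m$ such that $\Phi(f)\cdot\{c\}=\Phi(g)\cdot\{c\}$ for all morphisms $f,g:X\to Y$ which agree on $E_m$.
\item If $c\in C_\Phi(X)$, this equality holds for all morphisms $f,g:X\to Y$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\hat X$ have web $|X|\times\Nat$. Its total sets are those which contain some $x\times u$ with $x\in\Tot X$ and $u$ infinite. The projection $\pi:\hat X\to X$ and its converse $\delta$ are total, and $\pi\delta=\Id$. The web of $\hat X$ is the increasing union of the sets $S_n=E_n\times\{0,\dots,n-1\}$. For $M\subseteq|\hat X|$, the partial identity $e_{M,n}$ on $M\cup(|\hat X|\setminus S_n)$ is total.

Say that $M$ \emph{supports} $\hat c\in\Phi\hat X$ if $(\hat c,\hat c)\in\Phi(e_{M,n})$ for all $n$. We claim that then $\Phi(f)\cdot\{\hat c\}=\Phi(g)\cdot\{\hat c\}$ for all morphisms $f,g:\hat X\to Y$ which agree on $M$. Let $(\hat c,d)\in\Phi(f)$. By Lemma~\ref{lem:cont} there is $n$ such that $(\hat c,d)\in\Phi(g_n)$, where $g_n=g\cup f\,\Id_{S_n}$. Hence $(\hat c,d)\in\Phi(g_n\,e_{M,n})$. But $g_n\,e_{M,n}\subseteq g$, so $(\hat c,d)\in\Phi(g)$ by monotonicity. The claim follows by symmetry.

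For (1), choose $\hat c$ with $(c,\hat c)\in\Phi(\delta)$ and $(\hat c,c)\in\Phi(\pi)$. Then $\Phi(\pi)\cdot\{\hat c\}=\{c\}$, because $\pi\delta=\Id$. Corollary~\ref{cor:cont}(2), applied to $\Id_{\hat X}$, shows that some $S_m$ supports $\hat c$. Apply the claim to $f\pi$ and $g\pi$.

For (2), any $\hat c\in\Phi(\delta)\cdot\{c\}$ lies in $C_\Phi(\hat X)$, and hence in the range of every $\Phi(e_{\emptyset,n})$. These relations are partial identities by monotonicity, so $\emptyset$ supports $\hat c$. The claim shows that $\Phi(f\pi)$ and $\Phi(g\pi)$ agree on $\Phi(\delta)\cdot\{c\}$, and we conclude using $\pi\delta=\Id$.
\end{proof}

\begin{thm}\label{th:nuts}
Theorem~\ref{th:main} holds with $\NUTS$ in place of $\COHT$. Every endofunctor of $\REL$ is locally continuous, and $\REL$ is algebraically compact.
\end{thm}
\begin{proof}
Follow Section~\ref{sec:fix}, using Lemma~\ref{lem:nuts}(2) instead of Lemma~\ref{lem:const}. It remains to prove that $\psi$ is injective. If $\psi(d)=\psi(d')$, then $(d,d')\in k\,r_n=F(t_n)$ for large $n$. Since $t_n$ agrees with the identity on $E_n$, Lemma~\ref{lem:nuts}(1) gives $F(t_n)\cdot\{d\}=\{d\}$ for large $n$. Hence $d=d'$.

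Local continuity is proved as in Theorem~\ref{th:coh}. In a category enriched in pointed cpos, with a zero object and colimits of $\omega$-chains of embeddings, each locally continuous endofunctor has an initial algebra whose inverse is a final coalgebra~\cite{SP82}. This applies to $\REL$.
\end{proof}

\subsection{The size of webs}
Some bound on webs is necessary. Without one, send $X$ to the flat space whose tokens are the subsets of $\Cl(UX)$ and whose total cliques are the singletons, acting on morphisms by direct image. By Cantor's Theorem this functor has no fixed point. With finite webs only, $X\mapsto1\oplus X$ has none.

Countability is not the only possible bound. Let $\kappa$ be an infinite cardinal such that $\kappa^{\aleph_0}>\kappa$, for instance any $\kappa<2^{\aleph_0}$ or any $\kappa$ of countable cofinality. Then Theorem~\ref{th:main} and its version for $\NUTS$ hold for webs of cardinality at most $\kappa$, with the bound $(2^\kappa)^+$. One takes $\Lambda=\kappa$ in Lemma~\ref{lem:cont} and a coproduct of $\kappa$ copies in Lemma~\ref{lem:const}, and the rest of the proofs is unchanged.

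\section{Conclusion}

On countable coherence spaces with totality, functoriality alone gives least and greatest fixed points, and the existence of a strength is exactly what singles out the functors of~\cite{EJ19}. We leave two questions open. We do not know whether Theorem~\ref{th:main} holds for webs of cardinality at most $\kappa$ when $\kappa^{\aleph_0}=\kappa$. Also, the functors of Theorem~\ref{th:sharp} depend on well-ordered sets of reals, so that theorem does not determine which ordinals are needed by the functors definable in $\MULL$.

\end{document}
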